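\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{coro}{Corollary}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bk}[2]{\langle #1|#2\rangle}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newenvironment{pf}{\noindent\textit{Proof.}\ }{\hfill$\square$\bigskip}

\begin{document}

\title{Symplectic orbits and separability:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sawicki, Huckleberry and Ku\'s that the
separable pure states form the only symplectic orbit of the local unitary group,
and that this orbit is K\"ahler. The proof consists in maximizing over an orbit
the energy of one local Hamiltonian with a simple spectrum. It applies to any
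number of particles of any finite dimensions and needs no moment map, no
representation theory and no normal form of states. We also obtain, by linear
algebra alone, the formula and the estimates of the same authors for the
degeneracy of the remaining orbits, and we find the symplectic orbits for any
number of fermions or bosons.
\end{abstract}

\section{Introduction}

Parts of a quantum system which evolve without interacting can neither gain nor
lose entanglement. The orbits of the group of such evolutions, the local unitary
group, are therefore sets of equally entangled states. Each of them lies in a
complex projective space and inherits from it a closed two-form, which may or
may not be degenerate. Two questions arise.
\begin{enumerate}
\item On which orbits is the form nondegenerate, i.e.\ which orbits are
symplectic?
\item How large is its degeneracy on the other ones?
\end{enumerate}
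Both were studied by Sawicki, Huckleberry and Ku\'s \cite{shk}. Their main
theorem says that for $M$ distinguishable particles there is exactly one
symplectic orbit, that it consists of all separable states, and that it is
K\"ahler. They also computed the degeneracy for $M=2$ and bounded it from both
sides for larger $M$.

The proof in \cite{shk} compares the stabilizer of a state with the stabilizer
of its image under the moment map. The moment map is also the basic tool of later
work \cite{sk,hks,review,ds}. The shortest earlier route known to us is to quote
the result of Kostant and Sternberg \cite{ks} that a symplectic orbit passes
through a weight vector, and to observe that in a tensor product the weight
vectors are separable. This is how two qubits are treated in \cite{shk}, and an
analogous argument for mixed states appears in \cite{oss}. The work is then done
by the quoted result. Its proof, as presented in \cite{shk}, requires an
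equivariant moment map, the symplectic structure of coadjoint orbits, the
identification of a symplectic orbit with a coadjoint one, and conjugation into a
maximal torus.

We replace all these steps by the vanishing of a derivative at a maximum. On a
symplectic orbit, a state maximizing the energy of a local Hamiltonian is an
eigenstate, and one can write down a local Hamiltonian having only separable
eigenstates. The principle involved, that critical points of a Hamilton function
are fixed points of its flow, is classical. It underlies the study of torus
actions by Frankel \cite{frankel} and Atiyah \cite{atiyah}, and passing from a
torus to one generic generator is a standard device in that subject. Our
contribution is the observation that nothing more is needed for the theorem of
\cite{shk}.

After fixing the notation in Section~\ref{sec:states}, we prove the theorem in
Sections~\ref{sec:max} and~\ref{sec:dist}. The rest of the paper is not used in
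that proof. It deals with the second question (Section~\ref{sec:deg}) and with
fermions and bosons (Section~\ref{sec:ind}).

\section{States and local orbits}\label{sec:states}

Let $\HH=\CC^{N_1}\otimes\cdots\otimes\CC^{N_M}$, with the scalar product
antilinear in the first argument. A pure state is a point $[\psi]\in\PP(\HH)$,
where we take $\|\psi\|=1$. It is \textit{separable} if
$\psi=x_1\otimes\cdots\otimes x_M$, and \textit{entangled} otherwise.

The chart $v\mapsto[\psi+v]$ identifies the tangent space of $\PP(\HH)$ at
$[\psi]$ with $\psi^\perp$. The canonical (Fubini--Study) K\"ahler form is then,
up to an irrelevant constant factor,
\begin{equation}\label{omega}
\omega(u,v)=\mathrm{Im}\bk{u}{v},\qquad u,v\in\psi^\perp .
\end{equation}
A submanifold, always without boundary, is \textit{symplectic} if the restriction
of $\omega$ to it is nondegenerate. Since $\omega(v,iv)=\|v\|^2$, a complex
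submanifold is symplectic, and it is K\"ahler with the induced structure. For a
Hermitian operator $H$, the velocity of the curve $[e^{itH}\psi]$ at $t=0$ is
\begin{equation}\label{X}
X_H=i(H-E)\psi,\qquad E=\bk{\psi}{H\psi}.
\end{equation}

The local unitary group is $K=SU(N_1)\times\cdots\times SU(N_M)$. Its orbits in
$\PP(\HH)$ are compact submanifolds, and they do not change if each $SU(N_k)$ is
replaced by $U(N_k)$. We write $A^{(k)}$ for an operator $A$ acting on the $k$-th
factor. A \textit{local Hamiltonian} is a sum $H=\sum_kA_k^{(k)}$ with Hermitian
$A_k$. The evolution $e^{itH}=e^{itA_1}\otimes\cdots\otimes e^{itA_M}$ preserves
every orbit, and the tangent space of the orbit at $[\psi]$ consists of the
vectors $X_H$ with $H$ local.

\section{States of maximal energy}\label{sec:max}

\begin{fact}\label{fact:max}
Let $H$ be a Hermitian operator on a finite-dimensional Hilbert space $V$, and
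let $S\subset\PP(V)$ be a nonempty compact symplectic submanifold preserved by
all $e^{itH}$, $t\in\mathbb{R}$. Then $S$ contains an eigenstate of $H$.
\end{fact}
\begin{pf}
Let $[\psi]$ maximize the energy $\bk{\psi}{H\psi}$ on $S$. For every
$v\in\psi^\perp$ tangent to $S$ we have
\[
0=\frac{d}{dt}\bigg|_{t=0}\frac{\bk{\psi+tv}{H(\psi+tv)}}{\|\psi+tv\|^2}
=2\,\mathrm{Re}\bk{H\psi}{v}=-2\,\omega(X_H,v).
\]
The vector $X_H$ is itself tangent to $S$, so nondegeneracy gives $X_H=0$. By
(\ref{X}) this means $H\psi=E\psi$.
\end{pf}

\section{Distinguishable particles}\label{sec:dist}

We need a local Hamiltonian without entangled eigenstates. For two qubits,
$\mathrm{diag}(0,1)\otimes I+I\otimes\mathrm{diag}(0,2)$ will do, as it gives the
four basis states the different energies $0,1,2,3$. In general, let
$e_0,\ldots,e_{N_k-1}$ be the standard basis of $\CC^{N_k}$, let $b=\max_kN_k$,
and put
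\begin{equation}\label{H}
H=\sum_{k=1}^M b^{\,k-1}\,\mathrm{diag}(0,1,\ldots,N_k-1)^{(k)}.
\end{equation}
The vector $e_{j_1}\otimes\cdots\otimes e_{j_M}$ is an eigenvector whose
eigenvalue has the digits $j_1,\ldots,j_M$ in base $b$. These eigenvalues are
distinct, so $H$ has no other eigenstates. By Fact~\ref{fact:max}, every
symplectic orbit contains a separable state.

The separable states form a single orbit, because $U(N_k)$ is transitive on unit
vectors. In the chart centered at $e_0\otimes\cdots\otimes e_0$ they are the
tensors $(e_0+v_1)\otimes\cdots\otimes(e_0+v_M)$ with $v_k\perp e_0$. The
components of the $v_k$ occur among the coordinates of such a tensor, and the
other coordinates are monomials in them. Thus in this chart the orbit is the
graph of a polynomial map. As $K$ acts holomorphically, the orbit is a complex
submanifold, the familiar Segre variety, and hence it is symplectic and K\"ahler.
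This completes the proof of the following.

\begin{theo}[Sawicki--Huckleberry--Ku\'s]\label{theo:main}
For arbitrary $M$ and $N_1,\ldots,N_M$, the group $K$ has exactly one symplectic
orbit in $\PP(\CC^{N_1}\otimes\cdots\otimes\CC^{N_M})$. It is the set of all
separable states and it is K\"ahler. In particular, $\omega$ is degenerate on the
orbit of every entangled state.
\end{theo}

Since $S$ in Fact~\ref{fact:max} need not be an orbit, the same argument gives a
little more.

\begin{coro}
Every nonempty compact $K$-invariant symplectic submanifold of $\PP(\HH)$
contains all separable states.
\end{coro}

\section{Degeneracy subspaces}\label{sec:deg}

Let $\mathcal{D}_\psi$ be the space of those vectors tangent to the orbit at
$[\psi]$ which are $\omega$-orthogonal to all such vectors. Its real dimension
$D(\psi)$ is constant along the orbit, because $K$ preserves $\omega$, and by
Theorem~\ref{theo:main} it vanishes exactly for separable states. This is the
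measure of entanglement proposed in \cite{shk}.

\subsection{Arbitrary number of particles}

Define the reduced density matrices by $\tr(\rho_kA)=\bk{\psi}{A^{(k)}\psi}$. The
next statement is an infinitesimal counterpart of the stabilizer criterion of
\cite{ks,shk}. We prove it directly, by splitting $\omega$ into one-particle
terms. For two particles this splitting was pointed out in \cite{acmv}.

\begin{fact}\label{fact:ker}
Let $H=\sum_kA_k^{(k)}$ be a local Hamiltonian. Then $X_H\in\mathcal{D}_\psi$ if
and only if $[\rho_k,A_k]=0$ for all $k$.
\end{fact}
\begin{pf}
Let $G=\sum_kB_k^{(k)}$ be another local Hamiltonian. Operators on different
factors commute, so (\ref{omega}) and (\ref{X}) give
\[
\omega(X_H,X_G)=\frac{1}{2i}\bk{\psi}{[H,G]\psi}
=\frac{1}{2i}\sum_k\tr\big(\rho_k[A_k,B_k]\big)
=\frac{1}{2i}\sum_k\tr\big([\rho_k,A_k]B_k\big).
\]
If all $[\rho_k,A_k]$ vanish, this is zero for every $G$. Otherwise the Hermitian
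matrices $B_k=-i[\rho_k,A_k]$ yield the value $\frac12\sum_k\tr B_k^2>0$.
\end{pf}

Consequently
\begin{equation}\label{sum}
\mathcal{D}_\psi=R_1+\cdots+R_M,\qquad
R_k=\{X_{A^{(k)}}:\ A=A^\dagger,\ [\rho_k,A]=0\}.
\end{equation}
Let $m_{k,0}=\dim\ker\rho_k$, and let $m_{k,1},m_{k,2},\ldots$ be the
multiplicities of the distinct positive eigenvalues of $\rho_k$. The Hermitian
matrices commuting with $\rho_k$ have one block for each eigenspace, so they form
a real space of dimension $\sum_{n\ge0}m_{k,n}^2$. We have
$\|X_{A^{(k)}}\|^2=\tr\big(\rho_k(A-E)^2\big)$ with $E=\tr(\rho_kA)$, and this
vanishes exactly when $A$ acts as a scalar on the range of $\rho_k$. The kernel
of the linear map $A\mapsto X_{A^{(k)}}$ thus has dimension $m_{k,0}^2+1$, and
\begin{equation}\label{dk}
d_k:=\dim R_k=\sum_{n\ge1}m_{k,n}^2-1.
\end{equation}

\subsection{Two particles}

For $M=2$ the two summands in (\ref{sum}) coincide. Indeed, take a Schmidt
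decomposition $\psi=\sum_jp_j\,x_j\otimes y_j$, with $p_j>0$ and orthonormal
families $x_j$ and $y_j$. These are eigenvectors of $\rho_1$ and $\rho_2$ with
eigenvalues $p_j^2$, and they span the ranges of $\rho_1$ and $\rho_2$. If a
Hermitian $A$ commutes with $\rho_1$, then $Ax_j=\sum_lA_{lj}x_l$, where
$A_{lj}=0$ unless $p_l=p_j$. Put $By_l=\sum_jA_{lj}y_j$ and $B=0$ on
$\ker\rho_2$. Then $B$ is Hermitian, commutes with $\rho_2$, and
\[
A^{(1)}\psi=\sum_{j,l}p_jA_{lj}\,x_l\otimes y_j
=\sum_{j,l}p_lA_{lj}\,x_l\otimes y_j=B^{(2)}\psi .
\]
Hence $R_1\subset R_2$, and by symmetry $R_1=R_2$. Together with (\ref{sum}) and
(\ref{dk}), this recovers the quantitative results of \cite{shk}.

\begin{theo}\label{theo:deg}
For every pure state of $M$ distinguishable particles,
\[
\max_k d_k\ \le\ D(\psi)\ \le\ \sum_{k=1}^M d_k .
\]
For $M=2$ one has $D(\psi)=\sum_{n\ge1}m_{1,n}^2-1$.
\end{theo}

\section{Indistinguishable particles}\label{sec:ind}

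Let now $K=SU(N)$ act on $V=\mathrm{Sym}^M\CC^N$ (bosons) or on
$V=\bigwedge^M\CC^N$ with $M\le N$ (fermions). In terms of creation and
annihilation operators, the local Hamiltonians are
$H=\sum_{j,l}A_{jl}a_j^\dagger a_l$ with $A$ Hermitian. The space $V$ has the
orthonormal basis of Fock states $\ket{n}=\ket{n_1,\ldots,n_N}$, where
$\sum_jn_j=M$ and, for fermions, $n_j\le1$. The Hamiltonian
$\sum_j(M+1)^{j-1}a_j^\dagger a_j$ gives them distinct energies. By
Fact~\ref{fact:max}, every symplectic orbit passes through a Fock state.

It remains to examine the tangent space at $\ket{n}$. The calculation is the one
made with roots in \cite{ks,shk}, written in occupation numbers. For $j\ne l$ put
$w_{jl}=a_j^\dagger a_l\ket{n}$. These vectors are orthogonal to $\ket{n}$ and to
one another, since the nonzero ones have different occupation numbers. Moreover
\begin{equation}\label{norm}
\|w_{jl}\|^2=n_l(1\pm n_j),
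\end{equation}
with the upper sign for bosons. By (\ref{X}) the tangent space of the orbit is
the $\omega$-orthogonal direct sum, over $j<l$, of the spaces
\[
P_{jl}=\{v_z=i(zw_{jl}+\bar z w_{lj}):\ z\in\CC\},
\]
and by (\ref{norm}) on each of them
\[
\omega(v_z,v_{z'})=(n_l-n_j)\,\mathrm{Im}(\bar zz').
\]
The orbit is therefore symplectic if and only if $P_{jl}=0$ whenever $n_j=n_l$,
i.e.\ if and only if $n_j(1\pm n_j)=0$ for every repeated occupation number
$n_j$. For fermions this always holds. For bosons it says that only zero may be
repeated.

The orbit is a complex submanifold exactly when its tangent space, and so each
$P_{jl}$, is stable under multiplication by $i$. This is true of $P_{jl}$ if
$w_{jl}$ or $w_{lj}$ vanishes. It is false otherwise, since $iv_1=v_z$ would then
require $z=\bar z=i$. By (\ref{norm}) the orbit is thus always complex for
fermions, while for bosons it is complex exactly when a single level is occupied.
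Finally, Fock states differing by a permutation of levels lie on the same orbit.
We have shown the following.

\begin{theo}\label{theo:ind}
For $M$ fermions the only symplectic orbit is that of the Slater determinants
$[x_1\wedge\cdots\wedge x_M]$, and it is K\"ahler. For $M$ bosons an orbit is
symplectic if and only if it contains a Fock state whose nonzero occupation
numbers are pairwise distinct. Exactly one of these orbits, that of the states
$[x^{\otimes M}]$, is a K\"ahler submanifold.
\end{theo}

For two bosons the symplectic orbit is unique, in agreement with the example
worked out in \cite{shk}. Uniqueness fails for $M\ge3$ and $N\ge2$, where
$\ket{M-1,1,0,\ldots,0}$ lies on a second one. For $N=2$ these additional orbits
are known from the geometry of spin states (see e.g.\ \cite{oss}).

\section{Summary and outlook}

The symplectic characterization of separability follows from two elementary
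statements: a symplectic orbit contains an eigenstate of every local Hamiltonian,
and some local Hamiltonian has only separable eigenstates. The degeneracy
subspace of any orbit is a sum of one-particle contributions, which explains both
the bipartite formula and the multipartite estimates. By (\ref{sum}), finding the
exact value of $D(\psi)$ for three or more particles amounts to finding the
linear relations among the subspaces $R_k$. For a given state this is the
computation of the rank of a matrix. We have not attempted to describe which
values between the two bounds occur.

\end{document}
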